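\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Separated sets in nonseparable dual Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an uncountable Elton--Odell theorem for dual spaces. If a nonseparable Banach space is isomorphic to a dual space, then its unit sphere has an uncountable $(1+\eps)$-separated subset for some $\eps>0$, unless the space contains $c_0(\cc)$ modulo a separable subspace. The same holds for spaces isomorphic to analytic subspaces of $\ell_\infty$. Conversely, a space which is isomorphic to $c_0(\cc)$ modulo a separable subspace can be renormed to have no such sets.

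The exceptional case occurs for dual norms, even in spaces with no copy of $c_0$. We construct a dual space with the Schur property and an $\ell_2$-saturated second dual, both nonseparable, whose unit spheres are covered by countably many sets of diameter less than $1$. So the theorem of H\'ajek, Kania and Russo on separated sets in reflexive spaces fails for somewhat reflexive second duals. All the results are proved in ZFC.
\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}\label{def}
Let $\X$ be a real Banach space.
\begin{itemize}
\item A set $A\subseteq\X$ is $\delta$-separated if any two of its points are at distance at least $\delta$. It is symmetrically $\delta$-separated if $\|x\pm y\|\geq\delta$ whenever $x\neq y$ are in $A$.
\item $\X$ has a small ball if for each $\eps>0$ its unit ball is covered by countably many sets of diameter at most $1+\eps$.
\item $\X$ is a $c_0(\cc)$-extension if $\X/\Y$ is isomorphic to $c_0(\cc)$ for some separable subspace $\Y$.
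\item $\X$ is analytic if it is isomorphic to a subspace of $\ell_\infty$ which is an analytic subset of $\R^\N$.
\end{itemize}
\end{definition}

By the theorem of Elton and Odell (\cite{eo}), which strengthens that of Kottman (\cite{kottman}), every infinite dimensional Banach space has a $(1+\eps)$-separated sequence of unit vectors for some $\eps>0$. The space $c_0(\omega_1)$ shows that a nonseparable space need not have an uncountable set of this kind (\cite{eo}). One would like to know which isomorphic properties do produce such sets, and to what extent $c_0$ is responsible when they are missing.

The main positive result is due to H\'ajek, Kania and Russo (\cite{hkr}), following Kania and Kochanek (\cite{kk}): the sphere of a nonseparable reflexive space has an uncountable symmetrically $(1+\eps)$-separated subset. They also give a version for the Radon--Nikod\'ym property. In the other direction, Koszmider found a nonseparable space for which even the uncountable form of Kottman's theorem fails (\cite{k-conc}). Guzm\'an, Hru\v s\'ak and Koszmider showed that the sphere of such a space can be covered by countably many sets of diameter less than $1$ (\cite{ghk}). Koszmider and Ryduchowski (\cite{kr}) looked for counterexamples which are close to being reflexive. From a nonmeager set of reals of size $\omega_1$ they obtained a Hilbert generated one, all of whose nonseparable subspaces contain $\ell_2$. All these counterexamples contain $c_0$.

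Our first result passes from reflexive spaces to all dual spaces, with arbitrary equivalent norms, and identifies the obstruction.

\begin{theorem}\label{main}
Let $\X$ be a nonseparable Banach space which is isomorphic to a dual space or is analytic.
\begin{enumerate}
\item If no subspace of $\X$ is a $c_0(\cc)$-extension, then for some $\eps>0$ the unit sphere of $\X$ has an uncountable symmetrically $(1+\eps)$-separated subset. If $\X$ is analytic, this set can be taken of cardinality $\cc$.
\item The hypothesis of (1) holds whenever $\X$ has finite cotype.
\end{enumerate}
Conversely, every $c_0(\cc)$-extension has a small ball in some equivalent norm. In this norm it has no uncountable $(1+\eps)$-separated set of unit vectors for any $\eps>0$.
\end{theorem}
\begin{proof}
Item (1) is Propositions \ref{analytic} and \ref{dual}. The rest is Proposition \ref{converse}.
\end{proof}

Duals of separable spaces are analytic, and analytic subspaces of $\ell_\infty$ were studied in this context in \cite{k-ramsey}. Note that we assume nothing about the definability of the norm. Some hypothesis on $\X$ is needed. This is shown by $c_0(\omega_1)$ if the continuum hypothesis fails, and by the space of \cite{kr} if it holds\footnote{Subspaces of that space are WLD. In a WLD space every separable subspace lies in a complemented separable one, so a WLD $c_0(\cc)$-extension contains $c_0(\cc)$, which does not contain $\ell_2$.}.

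A dual space containing $c_0$ contains $\ell_\infty$, and so has large separated sets in its sphere. One might therefore expect that dual spaces need no exception at all. Our second result shows that they do.

\begin{theorem}\label{examples}
For every $1\leq p<\infty$ there is a separable Banach space whose dual $\X$ has density $\cc$ and the following properties.
\begin{enumerate}
\item The unit sphere of $\X$ is covered by countably many sets of diameter less than $1$. Hence it has no uncountable $1$-separated subset, and $\X$ has no uncountable equilateral set and no uncountable Auerbach system.
\item Every infinite dimensional subspace of $\X$ contains an isomorphic copy of $\ell_p$. In particular, $\X$ does not contain $c_0$.
\item If $p=1$, then $\X$ has the Schur property. If $p>1$, then $\X$ is isometric to a second dual.
\end{enumerate}
\end{theorem}
\begin{proof}
Combine Propositions \ref{small}, \ref{saturated} and \ref{renorm} with Lemma \ref{perturb}.
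\end{proof}

Thus there is an absolute counterexample which is somewhat reflexive, the property which the example of \cite{kr} approaches. To our knowledge these are the first nonseparable spaces without $c_0$, and the first nonseparable duals, with no uncountable $(1+\eps)$-separated set of unit vectors. They are not WLD, and we do not settle the questions listed at the end of \cite{kr}.

The spaces of Theorem \ref{examples} descend from the tree spaces of James, Lindenstrauss and Stegall (\cite{james, ls}) and most directly from Hagler's space (\cite{hagler}), whose dual is a $c_0(\cc)$-extension with the Schur property. Second duals which are $c_0(\cc)$-extensions and have strong saturation properties appear in \cite{aat, am}. So the isomorphic features of our examples are of a known kind. What is new is item (1) for a dual norm. The last step towards it, Lemma \ref{perturb}, is the renorming of \cite{k-conc, ghk}. In the proof of Theorem \ref{main}, the use of Feng's theorem comes from \cite{k-ramsey}, and Lemma \ref{asplund} adapts the method of \cite{hkr}. The idea of obtaining unconditionality on a Cantor set by a category argument is due to Argyros, Dodos and Kanellopoulos (\cite{adk}).

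Section 2 collects two lemmas and the results which we quote. Theorem \ref{main} is proved in Section 3 and Theorem \ref{examples} in Section 4. We close with questions in Section 5.

Subspaces are closed, and $B_\X$ and $S_\X$ are the unit ball and the unit sphere of $\X$. We write $\Delta$ for $2^\N$ and $\cc$ for its cardinality. A Cantor set is a homeomorphic copy of $\Delta$. For $t\in\Delta$ the sequence of its first $n$ terms is $t|n\in 2^n$. For $s\in 2^n$ the set $[s]=\{t:t|n=s\}$ is a cylinder of level $n$. The set of $n$-tuples of distinct elements of $P$ is $(P)^n$.

\section{Balls, spheres, Cantor sets and duals}

The first lemma is well known (cf.\ \cite{kk}).

\begin{lemma}\label{ball}
If $x,y\in B_\X$ and $\|x-y\|>1$, then $x,y\neq0$ and
$$\Big\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\Big\|\geq\|x-y\|.$$
\end{lemma}
\begin{proof}
The function $h(\lambda)=\|\lambda x-y\|$ is convex and $h(0)\leq1<h(1)$. So $h(\lambda)\geq h(1)$ for $\lambda\geq1$, and normalizing $x$ does not decrease the distance. Now do the same with $y$.
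\end{proof}

\begin{lemma}\label{perturb}
Suppose that $\X$ has a small ball and $T\colon\X\to\ell_2$ is bounded, linear and injective. Then the unit sphere of the norm $\|x\|_T=\|x\|+\|Tx\|_2$ is covered by countably many sets of $\|\ \|_T$-diameter less than $1$. Consequently $(\X,\|\ \|_T)$ has no uncountable equilateral set and no uncountable Auerbach system.
\end{lemma}
\begin{proof}
If $\|x\|_T=1$, then $\|x\|\leq1-3/n$ for some $n>3$. The ball $(1-3/n)B_\X$ is covered by countably many sets of $\|\ \|$-diameter at most $1-2/n$. Split each of them into countably many sets whose images under $T$ have diameter at most $1/n$. These have $\|\ \|_T$-diameter at most $1-1/n$.

An equilateral set can be scaled and translated so that, apart from one point, it becomes a $1$-separated subset of the sphere. The vectors of an Auerbach system also form such a subset. This gives the last statement.
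\end{proof}

\begin{proposition}[\cite{feng}]\label{feng}
Let $A$ be an analytic subset of a Polish space and let $G$ be a graph on $A$ which is open in $A^2$. Then $A$ is a countable union of sets containing no edge of $G$, or $A$ contains a Cantor set any two points of which are joined in $G$.
\end{proposition}

\begin{proposition}[8.38 and 19.1 of \cite{kechris}]\label{mycielski}
$ $
\begin{enumerate}
\item Every Borel function $\Delta^n\to\R$ has a continuous restriction to a comeager set.
\item (Mycielski) If $G_n\subseteq\Delta^n$ is comeager for each $n\geq1$, then there is a Cantor set $P\subseteq\Delta$ with $(P)^n\subseteq G_n$ for all $n$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{duals}
Let $\Z$ be a Banach space.
\begin{enumerate}
\item (Chapter 2 of \cite{phelps}) If all separable subspaces of $\Z$ have separable duals, then every nonempty bounded subset of $\Z^*$ has nonempty relatively weak$^*$ open subsets of arbitrarily small diameter.
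\item (\cite{sy}) Every separable subspace of $\Z$ is contained in a separable subspace $\Z_0$ such that $\Z_0^*$ is linearly isometric to a subspace of $\Z^*$.
\end{enumerate}
\end{proposition}

If $(z_k)$ is dense in $B_\Z$, then $x\mapsto(x(z_k))_k$ embeds $\Z^*$ isometrically into $\ell_\infty$ and maps $B_{\Z^*}$ onto a compact subset of $\R^\N$. This is why duals of separable spaces are analytic.

\section{General dual spaces and analytic spaces}

If there are no large separated sets, then repeated pairing of vectors gives arbitrarily long bounded sums. We control neither the signs in these sums nor the vectors which occur in them. The next lemma lets us overcome both problems modulo a separable subspace.

\begin{lemma}\label{generic}
Let $t\mapsto x_t$ be a bounded map from $\Delta$ to $\ell_\infty$ which is continuous as a map into $\R^\N$. Let $D\subseteq\Delta$ be countable and dense, let $\Y$ be the closed span of $\{x_t:t\in D\}$, and put $|x|=\inf_{y\in\Y}\|x-y\|_\infty$. There is a Cantor set $P\subseteq\Delta$ such that for all $n$ and $a\in\R^n$:
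\begin{enumerate}
\item the function $\varphi_a(t_1,\dots,t_n)=|\sum_{i\leq n}a_ix_{t_i}|$ is continuous on $(P)^n$;
\item $|\sum_{i\in I}a_ix_{t_i}|\leq|\sum_{i\leq n}a_ix_{t_i}|$ for $(t_1,\dots,t_n)\in(P)^n$ and $I\subseteq\{1,\dots,n\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a countable dense $Y_0\subseteq\Y$. For $a\in\Q^n$, $y\in Y_0$ and $r\in\Q$ the set
$$F(a,y,r)=\Big\{(t_1,\dots,t_n)\in\Delta^n:\Big\|\sum_{i\leq n}a_ix_{t_i}-y\Big\|_\infty\leq r\Big\}$$
is closed. The set $\{\varphi_a<r\}$ is a countable union of such sets, so $\varphi_a$ is Borel. By Proposition \ref{mycielski} (1) there is a comeager $G_n\subseteq\Delta^n$ which misses the boundaries of all the sets $F(a,y,r)$, and to which all $\varphi_a$ for $a\in\Q^n$ have continuous restrictions. Let $P$ be given by Proposition \ref{mycielski} (2). Since $\varphi_a$ depends continuously on $a$ in the uniform norm, it is enough to check (1) and (2) for rational $a$. Then (1) is clear.

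For (2) suppose that $\bar t\in(P)^n$ and $\varphi_a(\bar t)<r\in\Q$. For some $y\in Y_0$ the point $\bar t$ lies in $F(a,y,r)$, and so in its interior. Hence there is $\bar u\in F(a,y,r)$ with $u_i=t_i$ for $i\in I$ and $u_i\in D$ for $i\notin I$. As $x_{u_i}\in\Y$ for $i\notin I$, we get $|\sum_{i\in I}a_ix_{t_i}|\leq r$.
\end{proof}

\begin{proposition}\label{analytic}
Let $\X$ be nonseparable and analytic. Suppose that for no $\eps>0$ does $S_\X$ have a symmetrically $(1+\eps)$-separated subset of cardinality $\cc$. Then some subspace of $\X$ is a $c_0(\cc)$-extension.
\end{proposition}
\begin{proof}
We regard $\X$ as an analytic subspace of $\ell_\infty$. Its norm $\|\ \|$ is equivalent to $\|\ \|_\infty$, and after scaling $\|\ \|_\infty\leq\|\ \|$. For $\delta>0$ the relation $\|x-y\|_\infty>\delta$ is an open graph on the analytic set $\X\cap B_{\ell_\infty}\subseteq\R^\N$. Since $\X$ is nonseparable, the first alternative of Proposition \ref{feng} fails for some $\delta$. Scaling the resulting Cantor set, we get a pointwise continuous map $t\mapsto x_t$ from $\Delta$ to $B_\X$ and a new $\delta>0$ such that $\|x_t-x_u\|_\infty>\delta$ for $t\neq u$. Let $\Y\subseteq\X$, $|\ |$ and $P$ be as in Lemma \ref{generic}.

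Put $r_k=2-2^{-k}$. By recursion on $k\geq0$ we construct sets $U_s$ for $s\in2^k$ and a family $\F_k$ of tuples $\bar t=(t_s)_{s\in2^k}$ such that:
\begin{enumerate}
\item[(a)] the $U_s$ for $s\in2^k$ are pairwise disjoint cylinders of level at least $k$, and $U_s\subseteq U_{s'}$ if $s$ extends $s'$;
\item[(b)] $\F_k$ consists of $\cc$ tuples with pairwise disjoint ranges, and $t_s\in U_s\cap P$ for all $\bar t\in\F_k$ and $s\in2^k$;
\item[(c)] for each $\bar t\in\F_k$ there are signs $\theta_s=\pm1$ such that the vector $v(\bar t)=\sum_{s\in2^k}\theta_sx_{t_s}$ satisfies $\|v(\bar t)\|\leq r_k$.
\end{enumerate}
Start with $U_\emptyset=\Delta$ and $\F_0=P$. Given $\F_k$, fix the vectors $v(\bar t)$. Take a maximal family of pairwise disjoint two-element sets $\{\bar t,\bar t'\}\subseteq\F_k$ with
$$\min\big(\|v(\bar t)+v(\bar t')\|,\ \|v(\bar t)-v(\bar t')\|\big)\leq r_{k+1}.$$
The vectors $v(\bar t)/r_k$ coming from unpaired tuples are distinct, lie in $B_\X$ and are symmetrically $(r_{k+1}/r_k)$-separated. By Lemma \ref{ball} and the hypothesis there are fewer than $\cc$ of them. So there are $\cc$ pairs.

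Each pair defines a tuple $\bar u$ indexed by $2^{k+1}$, where $u_{s^\frown0}=t_s$ and $u_{s^\frown1}=t'_s$. It satisfies (c). Its entries are distinct, so they lie in cylinders as in (a). There are only countably many systems of such cylinders, and $\cc$ has uncountable cofinality. Hence one system serves $\cc$ of the new tuples, and these form $\F_{k+1}$.

By (a) the set $K=\bigcap_k\bigcup_{s\in2^k}U_s$ is a Cantor set. Each $U_s$ meets the closed set $P$, so $K\subseteq P$. We claim that
\begin{equation}\label{bounded}
\Big|\sum_{i\leq n}x_{p_i}\Big|\leq4\qquad\text{for all }(p_1,\dots,p_n)\in(K)^n.
\end{equation}
For each $k$ pick $\bar t^k\in\F_k$, and let $p_i^k$ be its entry which lies in the same $U_s$, $s\in2^k$, as $p_i$. Then $p_i^k\to p_i$, and for large $k$ the points $p^k_1,\dots,p^k_n$ are distinct. Split them into two groups according to their signs in $v(\bar t^k)$. Lemma \ref{generic} (2), applied to each group, gives
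$$\Big|\sum_{i\leq n}x_{p_i^k}\Big|\leq2|v(\bar t^k)|\leq2r_k\leq4.$$
Now (\ref{bounded}) follows from Lemma \ref{generic} (1).

Since $\Y$ is separable and the $x_t$ are $\delta$-separated, $|x_t|<\delta/2$ for only countably many $t$. Let $\Gamma$ be $K$ with these points removed. For distinct $p_1,\dots,p_n\in\Gamma$ and $a\in\R^n$ we have
$$\frac\delta2\max_i|a_i|\leq\Big|\sum_{i\leq n}a_ix_{p_i}\Big|\leq8\max_i|a_i|.$$
The first inequality is Lemma \ref{generic} (2), and the second follows from (\ref{bounded}) by convexity. So if $\W$ is the closed span of $\Y\cup\{x_t:t\in\Gamma\}$, then $\W/\Y$ is isomorphic to $c_0(\Gamma)$, and $\Gamma$ has cardinality $\cc$.
\end{proof}

\begin{lemma}\label{asplund}
Suppose that $\Z$ is nonseparable and all its separable subspaces have separable duals. Let $\X$ be $\Z^*$ with any equivalent norm. Then $S_\X$ has an uncountable symmetrically $(1+\eps)$-separated subset for some $\eps>0$.
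\end{lemma}
\begin{proof}
For countable $S\subseteq\Z$ the annihilator $S^\perp\subseteq\X$ is nonzero. We first find a unit vector $x\in S^\perp$, a finite $T\subseteq\Z$ and $\eps>0$ such that
\begin{equation}\label{orth}
\|x\pm y\|\geq1+\eps\qquad\text{for all unit vectors }y\in(S\cup T)^\perp.
\end{equation}
By Proposition \ref{duals} (1) the open unit ball of $S^\perp$ has a nonempty relatively weak$^*$ open subset $U$ of diameter less than $1/2$. Fix $u\in U$. There is a finite $T$ such that $u+v\in U$ whenever $v\in(S\cup T)^\perp$ and $\|u+v\|<1$. So $\|u+v\|\geq1$ for all $v\in(S\cup T)^\perp$ with $\|v\|\geq1/2$. Taking $\|v\|=1/2$ shows that $\|u\|\geq1/2$. Taking $v=\pm\|u\|y$ then gives (\ref{orth}) with $x=u/\|u\|$ and $1+\eps=1/\|u\|$.

For $\alpha<\omega_1$ choose $x_\alpha$, $T_\alpha$, $\eps_\alpha$ in this way for $S=\bigcup_{\beta<\alpha}T_\beta$. Then $\|x_\alpha\pm x_\beta\|\geq1+\eps_\alpha$ for $\alpha<\beta$, and uncountably many $\eps_\alpha$ exceed a single $\eps>0$.
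\end{proof}

\begin{proposition}\label{dual}
Let $\X$ be nonseparable and isomorphic to $\Z^*$. Then $S_\X$ has an uncountable symmetrically $(1+\eps)$-separated subset for some $\eps>0$, or some subspace of $\X$ is a $c_0(\cc)$-extension.
\end{proposition}
\begin{proof}
If all separable subspaces of $\Z$ have separable duals, then $\Z$ is nonseparable and Lemma \ref{asplund} applies. Otherwise, by Proposition \ref{duals} (2), $\X$ has a nonseparable subspace isomorphic to the dual of a separable space. Apply Proposition \ref{analytic} to this subspace.
\end{proof}

\begin{proposition}\label{converse}
Let $\W$ be a $c_0(\cc)$-extension. Then $\W$ has a small ball in some equivalent norm. Moreover, $\W$ contains the spaces $\ell_\infty^n$ uniformly, and so does not have finite cotype.
\end{proposition}
\begin{proof}
Fix a bounded linear surjection $Q\colon\W\to c_0(\Delta)$ with separable kernel $\Y$, scaled so that $\dist(x,\Y)\leq\|Qx\|_\infty$. Here $\Delta$ serves as an index set. Fix a countable dense $Y_0\subseteq\Y$ and consider the equivalent norm
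$$\|x\|'=\max(\|Qx\|_\infty,\|x\|/3).$$
Let $\eps>0$. Given $x$ with $\|x\|'\leq1$, choose $y\in Y_0$ with $\|x-y\|<3/2$. Choose also a clopen $C\subseteq\Delta$ which contains the finite set $\{Qx>\eps\}$ and misses the finite set $\{Qx<-\eps\}$. There are countably many pairs $(y,C)$. If $x$ and $x'$ receive the same pair, then $\|x-x'\|<3$. Also, $Qx$ and $Qx'$ take values in $[-\eps,1]$ on $C$ and in $[-1,\eps]$ off $C$. Hence $\|x-x'\|'\leq1+\eps$.

For the second part let $w_t\in\W$ be such that $Qw_t$ is the unit vector at $t$. Fix $n$ and tuples $(t_1^\alpha,\dots,t_n^\alpha)\in(\Delta)^n$, $\alpha<\omega_1$, with disjoint ranges. For $\theta\in\{-1,1\}^n$ choose $y_\theta^\alpha\in Y_0$ within distance $2$ of $\sum_i\theta_iw_{t_i^\alpha}$. There are $\alpha\neq\beta$ with $y_\theta^\alpha=y_\theta^\beta$ for all $\theta$. Then the vectors $d_i=w_{t_i^\alpha}-w_{t_i^\beta}$ satisfy
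$$\|Q\|^{-1}\max_i|a_i|\leq\Big\|\sum_{i\leq n}a_id_i\Big\|\leq4\max_i|a_i|$$
for all $a\in\R^n$.
\end{proof}

\section{Dual spaces from oscillations on the Cantor set}

The norm of Proposition \ref{converse} need not be a dual norm, so we construct the spaces of Theorem \ref{examples} from their preduals. Fix $1\leq p<\infty$ and let $1<q\leq\infty$ be the conjugate exponent.

For $t\in\Delta$ let $\pi_nt$ be $t|n$ followed by zeros. Let $\Delta_0$ be the countable set of eventually zero sequences. Let $L$ be the space of locally constant functions $f\colon\Delta\to\R$ which vanish at the zero sequence. For $f\in L$ put
$$P_nf=f\circ\pi_n,\qquad V_n(f)=\sum_{s\in2^n}\osc(f,[s]),$$
where $\osc(f,A)=\max_Af-\min_Af$. Then $P_0=0$, each $P_n$ has finite rank, and $P_nP_m=P_{\min(n,m)}$. We say that $f$ lives on the interval $(a,b]$ if $P_af=0$ and $P_bf=f$. In this case $V_n(P_mf)=0$ whenever $n<m$ and $(n,m]$ is disjoint from $(a,b]$.

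\begin{definition}\label{space}
$\Z_p$ is the completion of $L$ in the norm
$$\|f\|=\sup\Big\{\big\|\big(V_{n_{k-1}}(P_{n_k}f)\big)_{k=1}^K\big\|_q:\ 0\leq n_0<n_1<\dots<n_K\Big\}.$$
We put $\X_p=\Z_p^*$, and $\Y_p$ is the closure of $\bigcup_nP_n^*[\X_p]$ in $\X_p$.
\end{definition}

The operators $P_n$ extend to $\Z_p$ by Lemma \ref{basic} (1) below, and $\Y_p$ is separable. The supremum does not change if we allow all finite families of pairwise disjoint intervals $(n,m]$. Note that $V_n(f)\leq\|f\|$ and $\|f\|_\infty\leq V_0(f)$. So every finite signed Borel measure on $\Delta$ defines an element of $\X_p$. We call such elements measures.

\begin{lemma}\label{basic}
$ $
\begin{enumerate}
\item If $(a_j,b_j]$ are pairwise disjoint and $f\in L$, then
$$\big\|\big(\|(P_{b_j}-P_{a_j})f\|\big)_j\big\|_q\leq\|f\|.$$
In particular, $\|P_n\|\leq1$ and $\|I-P_n\|\leq1$.
\item If the last term of $s\in2^l$ is $1$, then the characteristic function $e_s$ of $[s]$ lives on $(l-1,l]$ and has norm $1$.
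\item If $t_s,t_s'\in[s]$ for $s\in2^n$, then $\|\sum_sa_s(\delta_{t_s}-\delta_{t_s'})\|\leq\max_s|a_s|$.
\item If $\mu$ is a measure, then $\|\mu-P_n^*\mu\|\leq\max_{s\in2^n}|\mu|([s])$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $g=(P_b-P_a)f$ and suppose that $(n,m]\cap(a,b]=(n',m']$ is nonempty. It suffices to show that $V_n(P_mg)\leq V_{n'}(P_{m'}f)$. Put $h=P_mg=P_{m'}f-P_af$. The function $P_af$ is constant on cylinders of level $n'$, so $V_{n'}(h)=V_{n'}(P_{m'}f)$. This settles the case $n\geq a$. If $n<a$, then $n'=a$, and $h$ has a zero in each cylinder of level $a$. So its oscillation on a union of such cylinders is at most the sum of its oscillations on them. Hence $V_n(h)\leq V_a(h)$.

(2) The first statement is clear. It follows that $V_n(P_me_s)$ is $1$ if $l\in(n,m]$ and is $0$ otherwise.

Items (3) and (4) follow from $V_n(f)\leq\|f\|$. For (4) note that $(\mu-P_n^*\mu)(f)=\int(f-f\circ\pi_n)\,d\mu$, and that $t$ and $\pi_nt$ lie in the same cylinder of level $n$.
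\end{proof}

\begin{lemma}\label{dense}
Finitely supported measures are norm dense in $\X_p$.
\end{lemma}
\begin{proof}
Let $N$ be the set of all sums $\sum_{k\geq1}\lambda_k\phi_k$, where $(\lambda_k)$ is finitely supported, $\|(\lambda_k)\|_p\leq1$, and for some $n_0<n_1<\dots$
$$\phi_k=\sum_{s\in2^{n_{k-1}}}\big(\delta_{\pi_{n_k}t_s}-\delta_{\pi_{n_k}t_s'}\big),\qquad t_s,t_s'\in[s].$$
We have $\|f\|=\sup_{w\in N}w(f)$ for $f\in L$. So $B_{\X_p}$ is the weak$^*$ closed convex hull of $N$. Let $\overline N$ be the weak$^*$ closure of $N$, which is compact and metrizable. Let $M_R\subseteq\X_p$ be the weak$^*$ compact convex set of measures of variation at most $R$.

We first show that each $w\in\overline N$ is a norm limit of measures. Let $w$ be the weak$^*$ limit of $w^j=\sum_k\lambda_k^j\phi_k^j\in N$, where $w^j$ is built on levels $(n_k^j)_k$. Passing to a subsequence, assume for each $k$ that $\lambda_k^j\to\lambda_k$, that $\phi_k^j\to\phi_k$ weak$^*$, and that $(n^j_{k-1})_j$ is bounded or tends to infinity. In the bounded case the $\phi_k^j$ lie in one $M_R$, so $\phi_k$ is a measure. In the other case $\phi_k=0$. If $f=P_lf$, then $\phi_k^j(f)=0$ for all $k>l$ and all $j$. Hence $w(f)=\sum_k\lambda_k\phi_k(f)$ for $f\in L$. Moreover $(\lambda_k)\in\ell_p$, and by weak$^*$ lower semicontinuity
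$$\Big\|\sum_{k=i}^{i'}\lambda_k\phi_k\Big\|\leq\Big(\sum_{k=i}^{i'}|\lambda_k|^p\Big)^{1/p}.$$
So $\sum_k\lambda_k\phi_k$ converges to $w$ in norm.

Now let $x\in B_{\X_p}$ and $0<\eps<1$. Then $x$ is the weak$^*$ barycenter of a Borel probability $\nu$ on $\overline N$. The weak$^*$ compact convex sets $D_R=M_R+\eps B_{\X_p}$, $R\in\N$, increase and cover $\overline N$. So $c=\nu(D_R\cap\overline N)>1-\eps$ for some $R$. Splitting $\nu$ gives $x=cx_1+(1-c)x_2$ with $x_1\in D_R$ and $x_2\in B_{\X_p}$. Thus $\dist(x,M_R)\leq2\eps$, and measures are dense.

Finally, a purely atomic measure is a limit of finitely supported ones in variation. A measure $\mu$ with no atoms is the limit of the finitely supported measures $P_n^*\mu$ by Lemma \ref{basic} (4).
\end{proof}

\begin{proposition}\label{small}
$\X_p$ has a small ball, and $\X_p/\Y_p$ is isometric to $c_0(\cc)$. In particular, $\X_p$ has density $\cc$.
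\end{proposition}
\begin{proof}
Write a finitely supported measure as $\mu=\mu_0+\sum_{t\in F}a_t\delta_t$, where $\mu_0$ is carried by $\Delta_0$ and $F\cap\Delta_0=\emptyset$. Then $\mu_0\in\Y_p$. Lemma \ref{basic} (4), applied to $\mu-\mu_0$ with large $n$, gives $\dist(\mu,\Y_p)\leq\max_{t\in F}|a_t|$. For $t\in F$ let $l\to\infty$ through those $l$ for which $t|l$ ends with $1$. Then $\mu(e_{t|l})\to a_t$, while $y(e_{t|l})\to0$ for $y\in\Y_p$ by Lemma \ref{basic} (2). Hence
\begin{equation}\label{quotient}
\dist(\mu,\Y_p)=\max_{t\in F}|a_t|.
\end{equation}
By Lemma \ref{dense}, $\X_p/\Y_p$ is isometric to $c_0(\Delta\setminus\Delta_0)$.

Fix $\eps>0$. Given $x\in B_{\X_p}$, choose $\mu$ as above with rational coefficients and $\|x-\mu\|<\eps$. By (\ref{quotient}) we have $|a_t|\leq1+\eps$ for $t\in F$. Choose $n$ such that the $t|n$ for $t\in F$ are distinct, and assign to $x$ the triple
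$$\big(\mu_0,\ n,\ \{(t|n,a_t):t\in F\}\big).$$
There are countably many triples. Suppose that $x'$, approximated by $\mu'$, receives the same triple as $x$. Then $\mu-\mu'=\sum_{t\in F}a_t(\delta_t-\delta_{t'})$ with $t'|n=t|n$. By Lemma \ref{basic} (3) we get $\|\mu-\mu'\|\leq1+\eps$, and so $\|x-x'\|\leq1+3\eps$.
\end{proof}

The next lemma is a counterpart of the analysis of block sequences in tree spaces in \cite{hagler, ai}.

\begin{lemma}\label{upper}
Suppose that $f_k\in L$ lives on $(a_k,a_{k+1}]$, where $a_1<a_2<\dots$, and that $\|f_k\|\leq1$. Then there are $k_1<k_1'<k_2<k_2'<\dots$ such that the functions $g_j=f_{k_j'}-f_{k_j}$ satisfy
$$\Big\|\sum_jc_jg_j\Big\|\leq10\|c\|_q$$
for all finitely supported sequences $c$.
\end{lemma}
\begin{proof}
Let $\nu_k$ be a positive measure which gives mass $\max_{[s]}|f_k|$ to each cylinder $[s]$ of level $a_k$. Since $f_k$ has a zero in each of them, $\nu_k(\Delta)\leq V_{a_k}(f_k)\leq1$. Passing to a subsequence, assume that $\nu_k\to\nu$ weak$^*$ in $C(\Delta)^*$ and that $(f_k(t))_k$ converges at each of the countably many atoms $t$ of $\nu$. We have $|f_k(t)|\leq\nu_k([t|l])$ for $l\leq a_k$. So for every $l$ and $\eta>0$, all large $k$ satisfy
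\begin{equation}\label{profile}
|f_k(t)|\leq\nu([t|l])+\eta\qquad\text{for all }t\in\Delta.
\end{equation}

We choose $0=l_1<l_2<\dots$ and the $g_j$ so that $g_j$ lives on $(l_j,l_{j+1}]$ and
\begin{equation}\label{telescope}
|g_j(t)|\leq2\nu\big([t|l_j]\setminus[t|l_{j+1}]\big)+2^{-j-l_j}\qquad\text{for all }t\in\Delta.
\end{equation}
Given $l_j$, let $4\eta=2^{-j-l_j}$, and let $F$ be the finite set of atoms of $\nu$ of mass at least $\eta$. By compactness there is $l\geq l_j$ such that each cylinder $[s]$ of level $l$ contains at most one point of $F$ and satisfies $\nu([s]\setminus F)<\eta$. Take $k_j<k_j'$ so large that $a_{k_j}\geq l$, that (\ref{profile}) holds for both indices, and that $|g_j|\leq4\eta$ on $F$. Take $l_{j+1}>l$ with $P_{l_{j+1}}g_j=g_j$.

To check (\ref{telescope}), fix $t$. If $[t|l]$ misses $F$, then $|g_j(t)|\leq4\eta$ by (\ref{profile}). Otherwise $[t|l]\cap F=\{u\}$ for some $u$. If $u\in[t|l_{j+1}]$, then $|g_j(t)|=|g_j(u)|\leq4\eta$. If not, then $u\in[t|l_j]\setminus[t|l_{j+1}]$, and (\ref{profile}) gives $|g_j(t)|\leq2\nu(\{u\})+4\eta$.

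Summing (\ref{telescope}), for $s\in2^n$ and $t\in[s]$ we obtain
$$\sum_{j:\,l_j\geq n}|g_j(t)|\leq2\nu([s])+2^{-n}.$$
Consider an interval $(n,m]$, and let $J$ be the set of $j$ with $(l_j,l_{j+1}]\subseteq(n,m]$. The last estimate gives $V_n(\sum_{j\in J}c_jg_j)\leq6\max_{j\in J}|c_j|$. At most two other intervals $(l_j,l_{j+1}]$ meet $(n,m]$. Therefore
$$V_n\Big(P_m\sum_jc_jg_j\Big)\leq6\|(c_j)_{j\in J}\|_q+2\big\|\big(c_jV_n(P_mg_j)\big)_j\big\|_q.$$
Take the $\ell_q$-norm over pairwise disjoint intervals $(n,m]$. The corresponding sets $J$ are disjoint and $\|g_j\|\leq2$. So the result is at most $6\|c\|_q+4\|c\|_q$.
\end{proof}

\begin{lemma}\label{lower}
Every weak$^*$ null sequence in $S_{\X_p}$ has a subsequence $(y_j)$ such that $\|\sum_jc_jy_j\|\geq\|c\|_p/80$ for all finitely supported $c$.
\end{lemma}
\begin{proof}
Call the sequence $(x_k)$. For each $a$ we have $\|P_a^*x_k\|\to0$. So, passing to a subsequence, we can recursively choose $a_1<a_2<\dots$ and $f_k\in L$ living on $(a_k,a_{k+1}]$ such that
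$$\|P_{a_k}^*x_k\|<1/4,\qquad\|f_k\|\leq1,\qquad x_k(f_k)>1/2.$$
Indeed, take $f_k=(I-P_{a_k})h$ for a unit vector $h\in L$ with $x_k(h)>3/4$.

Let $g_j$ be as in Lemma \ref{upper} and put $y_j=x_{k_j'}$. Then $y_j(g_j)\geq1/4$. As $q>1$, the sequence $(g_j)$ is weakly null, and $(y_j)$ is weak$^*$ null. So after passing to a further subsequence, the sum of $|y_j(g_i)|$ over all pairs $i\neq j$ is at most $1/8$. Given $c$, choose a finitely supported $d$ with $\|d\|_q\leq1$, $c_jd_j\geq0$ and $\sum_jc_jd_j=\|c\|_p$. Then
$$10\Big\|\sum_jc_jy_j\Big\|\geq\Big(\sum_jc_jy_j\Big)\Big(\sum_id_ig_i\Big)\geq\frac14\|c\|_p-\frac18\|c\|_p,$$
as required.
\end{proof}

\begin{proposition}\label{saturated}
Every infinite dimensional subspace of $\X_p$ contains an isomorphic copy of $\ell_p$. The space $\X_1$ has the Schur property.
\end{proposition}
\begin{proof}
By Lemma \ref{lower}, a weakly null sequence in $S_{\X_1}$ would have a subsequence equivalent to the basis of $\ell_1$, which is impossible. This is the Schur property. The same lemma shows that no $\X_p$ contains a sequence equivalent to the basis of $c_0$.

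Let $\E\subseteq\X_p$ be an infinite dimensional subspace. Each $\E_a=\E\cap\ker P_a^*$ is infinite dimensional. Every infinite dimensional subspace of $c_0(\cc)$ contains $c_0$. So by Proposition \ref{small} the quotient map onto $\X_p/\Y_p$ is not bounded below on any $\E_a$. Also, $\|x-P_b^*x\|\to\dist(x,\Y_p)$ as $b\to\infty$, since $\|I-P_b\|\leq1$. Hence we can choose $a_1<a_2<\dots$ and unit vectors $x_k\in\E_{a_k}$ with
$$\|x_k-u_k\|\leq2^{-k},\qquad\text{where }u_k=(P_{a_{k+1}}^*-P_{a_k}^*)x_k.$$
Lemma \ref{basic} (1) and H\"older's inequality give $\|\sum_kc_ku_k\|\leq\|c\|_p$. Thus $\|\sum_kc_kx_k\|\leq2\|c\|_p$. The sequence $(x_k)$ is weak$^*$ null, so by Lemma \ref{lower} it has a subsequence equivalent to the basis of $\ell_p$.
\end{proof}

\begin{proposition}\label{renorm}
Let $(z_k)_{k\geq1}$ be dense in $B_{\Z_p}$, and define an injective operator $T\colon\X_p\to\ell_2$ by $Tx=(2^{-k}x(z_k))_k$. Then $\|\ \|_T$ is the dual of an equivalent norm on $\Z_p$. If $p>1$, then $(\X_p,\|\ \|_T)$ is isometric to the second dual of $(\Y_p,\|\ \|_T)$.
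\end{proposition}
\begin{proof}
On bounded sets $T$ is continuous from the weak$^*$ topology to the norm topology. So the unit ball $B$ of $\|\ \|_T$ is weak$^*$ closed, which gives the first statement.

Let $p>1$, so that $q<\infty$. Since $\|P_n\|\leq1$ and $P_nf\to f$ for $f\in\Z_p$, the natural map $\Z_p\to\Y_p^*$ is an isometry. To see that it is onto, take $\psi\in\Y_p^*$. Define $f_n\in P_n[L]$ by $x(f_n)=\psi(P_n^*x)$ for $x\in\X_p$. Then $\|f_n\|\leq\|\psi\|$ and $P_nf_m=f_n$ for $n\leq m$. By Lemma \ref{basic} (1),
$$\sum_j\|f_{n_{j+1}}-f_{n_j}\|^q\leq\|\psi\|^q$$
for every increasing sequence $(n_j)$. So $(f_n)$ is a Cauchy sequence, and its limit represents $\psi$.

Thus $\X_p=\Y_p^{**}$, with $\Y_p$ canonically embedded and with the same weak$^*$ topology as before. For $x\in\X_p$ we have $P_n^*x\to x$ weak$^*$ and $\limsup_n\|P_n^*x\|_T\leq\|x\|_T$. Hence $B$ is the weak$^*$ closure of $B\cap\Y_p$. By Goldstine's theorem it is the unit ball of the second dual of $(\Y_p,\|\ \|_T)$.
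\end{proof}

\section{Questions}

\begin{question}
Let $\X$ be a nonseparable Banach space which has no uncountable $(1+\eps)$-separated set of unit vectors for any $\eps>0$.
\begin{enumerate}
\item Can $\X$ have finite cotype?
\item Can $\X$ be Hilbert generated, or WLD, and not contain $c_0$?
\item Can $\X$ be the dual of a nonseparable space?
\end{enumerate}
\end{question}

By Theorem \ref{main}, an example for (1) can be neither analytic nor isomorphic to a dual space. The pairing argument of Proposition \ref{analytic} gives long bounded sums in any such $\X$, but we know no general substitute for Lemma \ref{generic}. An example for (2) cannot contain a $c_0(\cc)$-extension, so it would need a mechanism different from that of Section 4.

\end{document}
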